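\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\ }

\title{On the complexity of the CCA property for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is CCA if, in each of its connected Cayley graphs, every automorphism that preserves the natural edge-colouring is affine. The CCA groups are known among the abelian groups, the simple groups, and several other families. We show that the general classification problem is intractable, even for $2$-groups of bounded exponent. From any graph with $m$ edges we construct a $2$-group of order $2^{O(\sqrt m)}$ that is CCA if and only if the graph is not $3$-colourable. We also give an algorithm that decides in time $n^{O(\log n)}$ whether a group of order~$n$ is CCA. Under the Exponential Time Hypothesis, this is optimal up to the constant in the exponent. The same results hold for automorphisms that permute the colours.
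\end{abstract}

\tableofcontents

\section{Introduction}

\begin{defns}[\cite{HKMM}]
Let $G$ be a group with identity~$e$, and let $S$ be an inverse-closed subset of~$G$. (Groups and graphs are always finite.)
\begin{itemize}
\item The \emph{Cayley graph} $\Cay(G;S)$ has vertex set~$G$. For $g\in G$ and $s\in S$, it has an edge from $g$ to~$gs$, whose \emph{colour} is $\{s^{\pm1}\}$.
\item An automorphism of this graph is \emph{colour-preserving} if it maps each colour class of edges to itself. It is \emph{colour-permuting} if it maps each colour class onto a colour class.
\item A permutation of~$G$ is \emph{affine} if it is a group automorphism followed by a left translation.
\item The group $G$ is \emph{CCA} (respectively, \emph{strongly CCA}) if all colour-preserving (respectively, colour-permuting) automorphisms of all its connected Cayley graphs are affine.
\end{itemize}
\end{defns}

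Hujdurovi\'c, Kutnar, Morris and Morris \cite{HKMM} began the project of determining which groups have these two properties. They settled the abelian case: the answer depends only on the presence of certain direct factors of $2$-power order. Our main result shows that a solution for all $2$-groups would have to encode graph colouring.

\begin{thm}[see Section~\ref{SignNSect}] \label{Main}
To every graph~$\Gamma$ with $m\ge1$ edges one can attach a group~$G_\Gamma$ of exponent~$2^{12}$ and order $2^{O(\sqrt m)}$, whose multiplication table can be computed in time $2^{O(\sqrt m)}$, such that:
\begin{enumerate}
\item if\/ $\Gamma$ is $3$-colourable, then $G_\Gamma$ is not CCA, and
\item if\/ $\Gamma$ is not $3$-colourable, then $G_\Gamma$ is strongly CCA.
\end{enumerate}
\end{thm}

The square root is what makes this useful: the whole multiplication table of~$G_\Gamma$ is far smaller than $2^m$. Recall that the \emph{Exponential Time Hypothesis} (ETH) asserts that, for some $c>0$, no algorithm decides $3$-SAT on $v$ variables in time $O(2^{cv})$. By \cite{IPZ}, it implies that, for some $c>0$, no algorithm decides $3$-colourability of graphs with $m$ edges in time $O(2^{cm})$.

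\begin{thm}[see Section~\ref{AlgSect}] \label{Complexity}
Let groups be given by their multiplication tables, and let $n$ denote the order. The following statements hold for the CCA property, and also for the strongly CCA property.
\begin{enumerate}
\item \label{Complexity-upper}
The property can be decided in time $n^{O(\log n)}$.
\item \label{Complexity-lower}
If ETH is true, then there is some $c>0$, such that the property cannot be decided in time $O(n^{c\log n})$, even for groups of exponent~$2^{12}$.
\item \label{Complexity-cert}
If the property has certificates that can be verified in time polynomial in~$n$, even just for groups of exponent~$2^{12}$, then every graph with $m$ edges that is not $3$-colourable has a certificate of this fact that can be verified in time $2^{O(\sqrt m)}$.
\end{enumerate}
\end{thm}

\begin{rems} \
\begin{enumerate}
\item Earlier work has treated one family of groups at a time. The paper \cite{HKMM} covers abelian groups and generalized dihedral groups, and finds all orders of non-CCA groups. Groups of odd square-free order are handled in \cite{DHKM}, and groups with cyclic Sylow subgroups and order not divisible by~$4$ in \cite{MMV-Sylow}. Morgan, Morris and Verret \cite{MMV-simple} proved that a simple group is CCA exactly when it has no element of order~$4$, and they constructed many non-CCA $2$-groups. See \cite{FullerMorris} for more examples, and \cite{AlimirzaeiMorris,Morris} for recent results on individual Cayley graphs. We know of no earlier result on the complexity of either property.

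\item The criteria for abelian groups and simple groups can be checked in polynomial time. Under ETH, part~(\ref{Complexity-lower}) of Theorem~\ref{Complexity} rules out any such criterion for $2$-groups. For example, there is none in terms of element orders and finitely many forbidden subgroups.

\item Part~(\ref{Complexity-cert}) addresses the other usual form of a classification, namely, a list of explicitly constructible families. Such a list would provide certificates: give the parameters of a group in the list, together with an isomorphism. The conclusion of~(\ref{Complexity-cert}) would contradict the nondeterministic form of ETH. By contrast, the \emph{failure} of either property always has a short certificate, consisting of a generating set and a non-affine automorphism.

\item Theorem~\ref{Main} and parts (\ref{Complexity-upper}) and~(\ref{Complexity-cert}) of Theorem~\ref{Complexity} are unconditional. Our lower bounds say nothing about groups of odd order.

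\item We use three ideas from elsewhere. The passage from a group automorphism to a non-affine graph automorphism is the semidirect product construction of \cite[Prop.~3.3]{HKMM}; see also \cite[Prop.~3.1]{MMV-Sylow}. Building nilpotent groups from bilinear maps goes back to Baer \cite{Baer}. Shrinking an instance by grouping its variables is a standard device in ETH lower bounds, as in \cite{Cygan}.
\end{enumerate}
\end{rems}

\section{Sign automorphisms and semidirect products} \label{SignSect}

We write $\Phi(G)$ for the Frattini subgroup of~$G$. If $G$ is a $2$-group, then $\Phi(G)$ is the smallest normal subgroup with elementary abelian quotient, and a subset generates~$G$ if and only if its image generates $G/\Phi(G)$. We write $\widehat G$ for the group of left translations of~$G$.

\begin{lem}[{\cite[Rem.~6.2 and Lem.~6.3]{HKMM}}] \label{Known} \
\begin{enumerate}
\item A permutation of~$G$ is affine if and only if it normalizes~$\widehat G$.
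\item In the group of colour-preserving automorphisms of a connected Cayley graph, the stabilizer of a vertex is a $2$-group.
\end{enumerate}
\end{lem}

\begin{defn}
An automorphism~$\alpha$ of~$G$ is a \emph{sign automorphism} if there is a generating set~$S$ of~$G$, such that $\alpha(s)\in\{s^{\pm1}\}$ for every $s\in S$. The elements of~$S$ that are not fixed by~$\alpha$ are its \emph{inverted generators}.
\end{defn}

A sign automorphism of a $2$-group~$G$ acts trivially on $G/\Phi(G)$, since $s$ and~$s^{-1}$ have the same image there. The next lemma adapts a step in the proof of \cite[Thm.~6.8]{HKMM}.

\begin{lem} \label{Descent}
Suppose
\begin{itemize}
\item $\alpha$ is a sign automorphism of~$G$ with respect to~$S$,
\item $H$ is the subgroup of elements fixed by~$\alpha$, and
\item $P$ is a normal subgroup of~$G$ that contains the set $S^-$ of inverted generators.
\end{itemize}
Then $G=PH$, and $\alpha$ restricts to a sign automorphism of~$P$, with respect to a generating set that contains~$S^-$.
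\end{lem}

\begin{proof}
We have $G=PH$ because $S\subseteq P\cup H$. Let
\[ T=(H\cap P)\cup\{\,h^{-1}sh \mid s\in S^-,\ h\in H\,\}\subseteq P. \]
Every element of~$T$ is fixed or inverted by~$\alpha$. Since $H$ normalizes $\langle T\rangle$, the product $\langle T\rangle H$ is a subgroup. It contains~$S$, so it equals~$G$. Hence $P=\langle T\rangle(H\cap P)=\langle T\rangle$.
\end{proof}

\begin{notation} \label{GNotation}
In the rest of this section, $N$ is a group whose exponent divides~$256$, and
\[ G(N)=(N\times N)\rtimes\langle\sigma\rangle , \]
where $\sigma$ has order $4096$ and acts by interchanging the two factors. The subgroup $E=\langle\sigma^2\rangle$ is central, and $P=N\times N\times E$ has index~$2$.
\end{notation}

\begin{prop}[cf.\ {\cite[Prop.~3.3]{HKMM}}] \label{NotCCA}
If $N$ has a nontrivial sign automorphism, then $G(N)$ is not CCA.
\end{prop}

\begin{proof}
Let $\alpha_0$ be such an automorphism, with respect to an inverse-closed generating set~$T_0$. Let $\alpha=\alpha_0\times\mathrm{id}$, and let $T$ be the union of the two copies of~$T_0$ in $N\times N$. Define $\varphi(p\sigma^i)=\alpha(p)\,\sigma^i$ for $p\in N\times N$.

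Then $\varphi(g\sigma)=\varphi(g)\,\sigma$ for all~$g$. For $t\in T$, the element $t'=\sigma^it\sigma^{-i}$ is also in~$T$, so
\[ \varphi(p\sigma^it)=\alpha(pt')\,\sigma^i=\alpha(p)\,(t')^{\pm1}\sigma^i=\varphi(p\sigma^i)\,t^{\pm1}. \]
Thus $\varphi$ is a colour-preserving automorphism of $\Cay\bigl(G(N);T\cup\{\sigma^{\pm1}\}\bigr)$. It fixes $e$ and~$\sigma$, but $\alpha$ does not commute with conjugation by~$\sigma$. So $\varphi$ is not affine.
\end{proof}

\begin{prop} \label{IsCCA}
Suppose that, for every sign automorphism of~$P$ \textup(with respect to any generating set\textup), all inverted generators lie in $\Phi(N)\times\Phi(N)\times E$. Then $G(N)$ is strongly CCA.
\end{prop}

\begin{proof}
Write $G=G(N)$. Let $\A$ be the group of colour-preserving automorphisms of a connected Cayley graph $\Cay(G;S)$, and let $\Sigma$ be the group of sign automorphisms of~$G$ with respect to~$S$. By Lemma~\ref{Known}, $\A$ is a $2$-group, and the normalizer of~$\widehat G$ in~$\A$ is $\widehat G\rtimes\Sigma$.

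If $g=p\sigma^i$ with $p\in N\times N$, then $g^2\in(N\times N)\sigma^{2i}$, so
\begin{equation} \label{512}
g^{512}=\sigma^{512i}.
\end{equation}
Hence the cyclic group $\langle\sigma^{512}\rangle$ of order~$8$ is characteristic in~$G$. Some element of~$S$ has $i$ odd, so each $\alpha\in\Sigma$ either fixes or inverts~$\sigma^{512}$.

Suppose $\alpha$ fixes~$\sigma^{512}$. By~\eqref{512}, an inverted generator $p\sigma^i$ satisfies $\sigma^{1024i}=e$, so it lies in~$P$. Lemma~\ref{Descent} and our hypothesis now place every inverted generator in $\Phi(N)\times\Phi(N)\times E$, which is contained in $\Phi(G)$. The other elements of~$S$ therefore generate~$G$, so $\alpha$ is trivial. We conclude that $|\Sigma|\le2$, and that a nontrivial element of~$\Sigma$ must invert~$\sigma^{512}$.

We claim that $G$ is characteristic in $G\rtimes\Sigma$. We may assume $\Sigma=\{1,\alpha\}$ has order~$2$. A subgroup of index~$2$ other than~$G$ contains~$\sigma^2$ and some element~$g\alpha$. It therefore contains their commutator $\sigma^{-2}\alpha(\sigma^2)$, whose $512$th power is $\sigma^{-2048}\ne e$. Such a subgroup is not isomorphic to~$G$, because every commutator in~$G$ lies in $N\times N$. This proves the claim.

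It follows that $\widehat G\rtimes\Sigma$ is its own normalizer in the $2$-group~$\A$, so it equals~$\A$. Thus $\widehat G$ is characteristic in~$\A$. Every colour-permuting automorphism normalizes~$\A$, so it normalizes~$\widehat G$, and is therefore affine.
\end{proof}

\section{Nowhere-zero matrices} \label{MatrixSect}

Let $\FF_4=\{0,1,\omega,\omega^2\}$. For $z\in\FF_4$, put $\overline z=z^2$ and $|z|=z\overline z$. Thus $|z|=1$ unless $z=0$.

\begin{defn}
A \emph{matrix problem of size~$k$}, where $k\ge3$ is a power of~$3$, consists of
\begin{itemize}
\item a partition of $\{1,\dots,k\}$ into nonempty sets $I$ and~$J$, and
\item subspaces $R_i\subseteq\FF_4^J$ for $i\in I$, and $R_j\subseteq\FF_4^I$ for $j\in J$.
\end{itemize}
A \emph{solution} is an $I\times J$ matrix over~$\FF_4$ with no zero entries, such that row~$i$ is in~$R_i$ and column~$j$ is in~$R_j$, for all $i\in I$ and $j\in J$.
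\end{defn}

\begin{prop} \label{ToMatrix}
From a graph~$\Gamma$ with $m\ge1$ edges, one can compute in polynomial time a matrix problem of size $O(\sqrt m)$ that has a solution if and only if\/ $\Gamma$ is $3$-colourable.
\end{prop}

\begin{proof}
Introduce a variable $x_f$ for each edge~$f$, and a variable $x_{v,f}$ for each end~$v$ of~$f$. Order the edges at each vertex, and consider the equations
\begin{itemize}
\item $x_{v,f}+x_{v,f'}=0$, whenever $f$ and~$f'$ are consecutive edges at~$v$, and
\item $x_{v,f}+x_{v',f}+x_f=0$, whenever $f$ joins $v$ and~$v'$.
\end{itemize}
This system can be solved in $\FF_4\smallsetminus\{0\}$ exactly when $\Gamma$ has a proper colouring by $1,\omega,\omega^2$. There are $3m$ variables. Each occurs in at most $3$ equations, and shares an equation with at most $4$ other variables.

Let $b=\lceil\sqrt m\,\rceil$. Greedily divide the variables into $5$ classes, so that no equation has two variables in the same class. Cut the classes into pieces of size at most~$b$, and call the pieces \emph{rows}. At most $3b+5$ rows are needed.

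Say that two equations \emph{conflict} if some row contains a variable of each. An equation conflicts with fewer than $9b$ others. So we can greedily divide the equations into at most $9b$ \emph{columns}, with no conflict inside a column. Add empty columns until the total number~$k$ of rows and columns is a power of~$3$. Then $k=O(\sqrt m)$.

Label the cell $(i,j)$ with the variable~$x$ if $x$ is in row~$i$ and occurs in an equation in column~$j$. By construction, each cell has at most one label. Define $R_i$ by requiring cells of row~$i$ with the same label to have equal entries. Define $R_j$ by imposing each equation in column~$j$ on the cells of that column that are labelled by its variables. The matrix problem then has a solution if and only if the system has one with all variables nonzero.
\end{proof}

Fix a matrix problem of size~$k$ until the end of Section~\ref{SignNSect}. We first describe its admissible rows and columns by $O(k)$ quadratic equations.

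\begin{defn} \label{Tests}
Let $V=\FF_4^k\oplus\FF_4^k\oplus\FF_4^k$, and let $v=(a,u,w)\in V$.
\begin{itemize}
\item For $i\in I$, we say $v$ is a \emph{row vector of index~$i$} if $a$ has support $\{i\}$, $u$ has support $\{i\}\cup J$, $u|_J\in R_i$, and $w=0$.
\item For $j\in J$, we say $v$ is a \emph{column vector of index~$j$} if $a$ has support $\{j\}$, $w$ has support $I\cup\{j\}$, $w|_I\in R_j$, and $u=0$.
\end{itemize}
\end{defn}

\begin{lem} \label{Quadratic}
One can compute in polynomial time an $\FF_2$-vector space~$Z$ of dimension at most~$8k$, and an $\FF_2$-bilinear map $\beta\colon V\times V\to Z$, such that:
\begin{enumerate}
\item $\beta(v,v)=0$ if and only if $v$ is zero, a row vector, or a column vector, and
\item $Z$ is spanned by the elements $\beta(v,v')+\beta(v',v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\le h\le k$, choose an $\FF_4$-linear map~$f_h$ into~$\FF_4^k$ whose kernel is~$R_h$. Consider the following equations over~$\FF_4$:
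\begin{gather}
a_h\,\overline{(a_1+\dots+a_{h-1})}=0 \qquad (2\le h\le k), \label{Q1}\\
|u_i|=|a_i|,\quad |u_j|=\sum_{h\in I}|a_h|,\quad |w_j|=|a_j|,\quad |w_i|=\sum_{h\in J}|a_h| \qquad (i\in I,\ j\in J), \label{Q2}\\
\sum_{i\in I}\overline{a_i}\,f_i(u|_J)+\sum_{j\in J}\overline{a_j}\,f_j(w|_I)=0. \label{Q3}
\end{gather}
Equations~\eqref{Q1} say that $a$ has at most one nonzero coordinate. (Otherwise, let $h$ be the position of the second one.) Given this, \eqref{Q2} says that $v=0$ if $a=0$, and otherwise prescribes the supports in Definition~\ref{Tests}. Then \eqref{Q3} is the remaining condition in that definition.

There are fewer than $4k$ scalar equations, and together they have the form $\beta_0(v,v)=0$ for a sesquilinear map $\beta_0\colon V\times V\to\FF_4^{4k}$. Let $q(v)=\beta_0(v,v)$. Since $q(v)=q(\omega v)=q(\omega^2v)$ and $v+\omega v=\omega^2v$, we have
\[ q(v)=q(v+\omega v)+q(v)+q(\omega v)=\beta_0(v,\omega v)+\beta_0(\omega v,v). \]
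So all values of~$q$ lie in the $\FF_2$-span~$Z$ of the elements $\beta_0(v,v')+\beta_0(v',v)$. Let $\beta$ be the composition of~$\beta_0$ with an $\FF_2$-linear projection onto~$Z$.
\end{proof}

\section{The group of a matrix problem} \label{GroupSect}

We now construct a group~$N$ from two simpler ones. The first will force a sign automorphism to invert a generator for every row and every column, and will force these generators to agree on common entries. The second will force each inverted generator to satisfy the equations of Lemma~\ref{Quadratic}.

\begin{notation} \label{XNotation} \
\begin{itemize}
\item Let $\OO=(\ZZ/256\ZZ)[\omega]$, where $\omega^2+\omega+1=0$. Thus $\OO/2\OO=\FF_4$.
\item Let $M=\OO[\zeta]$, where $\zeta^k=\omega$. We identify $M$ with~$\OO^k$ by means of the basis $1,\zeta,\dots,\zeta^{k-1}$.
\item Let $X=M\oplus\OO^k\oplus\OO^k\oplus(\ZZ/256\ZZ)^2$. We write $x=(a,u,w,t)$ with $t=(t_1,t_2)$, and we put $\tau(x)=t_1+t_2\zeta\in M$. Note that $X/2X=V\oplus\FF_2^2$.
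\item Regarding $M$ as the first summand of~$X$, define bi-additive maps $X\times X\to M$ by
\[ \mu(x,x')=\tau(x)\,a'+\sum_{h=1}^k u_hw'_h \qquad\text{and}\qquad \{x,x'\}=\mu(x,x')-\mu(x',x). \]
\end{itemize}
\end{notation}

Since $k$ is a power of~$3$, the number~$2$ is a primitive root modulo~$3k$. So the cyclotomic polynomial $\zeta^{2k}+\zeta^k+1$ is irreducible over~$\FF_2$. Therefore
\begin{equation} \label{Field}
\text{$M/2M$ is a field, generated over~$\FF_2$ by~$\zeta$, with $\zeta^{3k}=1$ and $\zeta\notin\FF_4$.}
\end{equation}

Define a multiplication on~$X$ by
\[ x*x'=x+x'+16\,\mu(x,x'). \]
Because $16^2=0$ in $\ZZ/256\ZZ$, this makes $X$ a group in which $16X$ is central. The commutator of $x$ and~$x'$ is $16\{x,x'\}$. For every integer~$r$, the $r$th power of~$x$ is
\begin{equation} \label{Power}
rx+16\binom r2\mu(x,x).
\end{equation}
In particular, the $64$th power of~$x$ is~$64x$, and the exponent is~$256$.

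\begin{lem} \label{Centre}
The centre of $(X,*)$ is $16X$.
\end{lem}

\begin{proof}
It suffices to show that if $x\notin2X$, then $\{x,x'\}\notin2X$ for some~$x'$. Work modulo~$2$. If $\tau(x)\ne0$, take $x'=(1,0,0,0)$. If $\tau(x)=0$ and $a\ne0$, take $x'=(0,0,0,(1,0))$. Otherwise $u$ or~$w$ is nonzero, and we take $x'=(0,u',w',0)$ with $\sum_h(u_hw'_h+u'_hw_h)\neq0$.
\end{proof}

\begin{notation}
Let $\U$ be the group of all arrays
\[ A=\begin{pmatrix}
1&t_1&y&z_{14}&z_{15}\\
 &1&v&z_{24}&z_{25}\\
 & &1&v&y'\\
 & & &1&t_2\\
 & & & &1
\end{pmatrix},
\qquad t_1,t_2\in\FF_2,\quad v,y,y'\in V,\quad z_{ij}\in Z. \]
They are multiplied as matrices, with the product of two entries from~$V$ given by~$\beta$. This is associative because $\beta$ is bilinear. Let $\mathcal Z$ be the subgroup in which $t_1,t_2,v,y,y'$ all vanish.
\end{notation}

We will use the following facts, all of which come directly from matrix multiplication in characteristic~$2$.
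\begin{enumerate} \renewcommand{\labelenumi}{(U\arabic{enumi})}
\item Every fourth power in~$\U$ is central, and $A^8=1$. Every commutator has zero superdiagonal, so its fourth power is~$1$.
\item On the subgroup where $t_1=t_2=0$, the entries $v$, $y$ and~$y'$ are additive, and $\mathcal Z$ is central. In this subgroup, $A^2\in\mathcal Z$, and the $(1,5)$ entry of~$A^2$ is $\beta(y,y')$.
\item If $A$ has $t_1=t_2=0$, then conjugating~$A$ by an array with $(t_1,t_2)=(\epsilon,\delta)$ replaces $(v,y,y')$ with $(v,\ y+\epsilon v,\ y'+\delta v)$.
\end{enumerate}

\begin{defn}
Let
\[ N=\{\,(x,A)\in(X,*)\times\U \mid \text{the entries $(v,t_1,t_2)$ of~$A$ are the image of~$x$ in $X/2X$}\,\}. \]
Let $X_0=\{\,x\in X\mid t_1,t_2 \text{ are even}\,\}$, and let $N_0=\{\,(x,A)\in N\mid x\in X_0\,\}$.
\end{defn}

Then $N$ is a group of exponent~$256$, and $N_0$ is a normal subgroup with $N/N_0\cong\FF_2^2$. Also,
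\begin{equation} \label{Order}
|N|=|X|\cdot|V|^2\cdot|Z|^4\le2^{92k+16}.
\end{equation}

\begin{lem} \label{Frattini}
We have
\[ \Phi(N_0)=2X_0\times\mathcal Z \qquad\text{and}\qquad \Phi(N)=\{\,(x,A)\in N\mid x\in2X\,\}. \]
\end{lem}

\begin{proof}
The maps $(x,A)\mapsto(x+2X_0,y,y')$ on~$N_0$, and $(x,A)\mapsto x+2X$ on~$N$, are homomorphisms to elementary abelian groups. This gives the inclusions~$\subseteq$.

For $a\in M$, the element $(16a,1)$ is the square of $(8a,1)$, so it is in $\Phi(N_0)$. Take commutators of elements of~$N_0$ whose arrays have just one of $v,y,y'$ nonzero. The four pairings
\[ (v,v),\qquad (y,v),\qquad (v,y'),\qquad (y,y') \]
yield arrays whose only off-diagonal entry is $z_{24}$, $z_{14}$, $z_{25}$, $z_{15}$, respectively. By Lemma~\ref{Quadratic}(2), the values that occur span~$Z$ in each case. Hence $\{0\}\times\mathcal Z\subseteq\Phi(N_0)$. For $(x,A)\in N_0$, the square $(2x+16\mu(x,x),A^2)$ now shows that $(2x,1)\in\Phi(N_0)$. This proves the first formula.

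The group $\Phi(N)$ contains $\Phi(N_0)$. By~(U3), commutators provide elements of $16M\times\U$ with arbitrary values of $y$ and~$y'$. Squares provide the elements $\bigl((0,0,0,2t),1\bigr)$. This proves the second formula.
\end{proof}

\section{Sign automorphisms of the group} \label{SignNSect}

\begin{prop} \label{Yes}
If the matrix problem has a solution, then $N$ has a nontrivial sign automorphism.
\end{prop}

\begin{proof}
Lift the entries of a solution to elements $Y_{ij}\in\OO$. Let $\be_1,\dots,\be_k$ be the standard basis of~$\OO^k$. For $i\in I$ and $j\in J$, put
\[ \mathbf u_i=\be_i+\sum_{h\in J}Y_{ih}\be_h \qquad\text{and}\qquad \mathbf w_j=\be_j-\sum_{h\in I}Y_{hj}\be_h . \]
The dot product of $\mathbf u_i$ and~$\mathbf w_j$ is $-Y_{ij}+Y_{ij}=0$. We have $X=X^-\oplus X^+$, where
\begin{align*}
X^-&=M\oplus\sum_{i\in I}\OO\mathbf u_i\oplus\sum_{j\in J}\OO\mathbf w_j\oplus0,\\
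X^+&=0\oplus\sum_{j\in J}\OO\be_j\oplus\sum_{i\in I}\OO\be_i\oplus(\ZZ/256\ZZ)^2.
\end{align*}
The map $\mu$ vanishes on $X^-\times X^-$ and on $X^+\times X^+$, and its values lie in $M\subseteq X^-$.

Let $\iota$ be the additive map that is $-1$ on~$X^-$ and $+1$ on~$X^+$. Then
\[ \mu(\iota x,\iota x')=-\mu(x,x')=\iota\,\mu(x,x'), \]
so $\iota$ is an automorphism of $(X,*)$. It is trivial modulo~$2X$, so $\alpha(x,A)=(\iota x,A)$ defines a nontrivial automorphism of~$N$. It fixes every $(x,A)$ with $x\in X^+$.

Now let $\lambda,\lambda'$ be units of~$\OO$, and let $x\in X^-$ be either
\[ (\lambda\be_i,\lambda'\mathbf u_i,0,0) \qquad\text{or}\qquad (\lambda\be_j,0,\lambda'\mathbf w_j,0). \]
Its image $v\in V$ is a row vector or a column vector, so $\beta(v,v)=0$. Let $A$ be the array whose only nonzero off-diagonal entries are the two copies of~$v$. Then $A^2=1$ and $\mu(x,x)=0$, so
\[ (x,A)^{-1}=(-x,A)=\alpha(x,A). \]
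As $i,j,\lambda,\lambda'$ vary, these elements~$x$ span $X^-/2X^-$. By Lemma~\ref{Frattini}, the elements that $\alpha$ fixes or inverts therefore generate~$N$.
\end{proof}

The converse is the heart of the paper. It must hold for every generating set.

\begin{prop} \label{No}
Let $E$ be a cyclic $2$-group, and let $P=N\times N\times E$. Suppose some sign automorphism of~$P$ has an inverted generator that is not in $\Phi(N)\times\Phi(N)\times E$. Then the matrix problem has a solution.
\end{prop}

\begin{proof}
Let $\alpha$ be the sign automorphism, with respect to the generating set~$T$.

For $g\in P$, let $x(g)\in X\oplus X$ consist of the $X$-coordinates of~$g$ in the two copies of~$N$. Let $\widetilde g$ be the image of $x(g)$ in
\[ L=(X/2X)\oplus(X/2X). \]
We extend the bracket $\{\cdot,\cdot\}$ to $X\oplus X$ and to~$L$ componentwise. For $c\in\{1,2\}$, let $M_c\subseteq L$ be the $c$th copy of the field $M/2M$, and let $\tau_c\colon L\to M/2M$ be the map~$\tau$ on the $c$th summand.

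\step1{There is a nonzero linear map $D\colon L\to L$, such that
\begin{equation} \label{Dmod4}
x(\alpha(g))\equiv x(g)+2D\widetilde g \pmod 4 \qquad\text{for all $g\in P$.}
\end{equation}
For $g\in T$, we have $D\widetilde g=\widetilde g$ if $g$ is an inverted generator, and $D\widetilde g=0$ otherwise.}
By \eqref{Power}, Lemma~\ref{Centre} and~(U1), we have $x(g)\equiv0\pmod4$ if and only if $g^4$ is central in~$P$. So the kernel of the homomorphism $g\mapsto x(g)\bmod4$ is characteristic, and $\alpha$ induces an automorphism of $(X/4X)\oplus(X/4X)$. This automorphism sends each of the generators $x(g)$, for $g\in T$, to $\pm x(g)$. It therefore has the form $1+2D$, where $D$ acts on these generators as stated. The hypothesis and Lemma~\ref{Frattini} imply $D\ne0$.

It follows that $D^2=D$, and that the image of~$D$ is spanned by the vectors~$\widetilde g$, where $g$ is an inverted generator.

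\step2{For all $\xi,\eta\in L$, we have
\begin{equation} \label{Derivation}
D\{\xi,\eta\}=\{D\xi,\eta\}+\{\xi,D\eta\}.
\end{equation}}
Given $g,h\in P$, choose $p\in N\times N$ with $x(p)=\{x(g),x(h)\}$. By \eqref{Power} and~(U1), we have $[g,h]^4=p^{64}$. Indeed, both sides have $X$-coordinates $64\,x(p)$, and their other coordinates are trivial. Applying~$\alpha$ and comparing $X$-coordinates yields
\[ \{x(\alpha(g)),x(\alpha(h))\}\equiv x(\alpha(p))\pmod4. \]
Substituting \eqref{Dmod4} gives \eqref{Derivation}.

\step3{For $c\in\{1,2\}$, we have $\tau_c\circ D=0$, and $D$ acts on~$M_c$ as either $0$ or the identity.}
The brackets span $M_1\oplus M_2$, so \eqref{Derivation} shows that this subspace is $D$-invariant. For $a\in M_c$ and $\xi\in L$, we have $\{\xi,a\}=\tau_c(\xi)\,a$. Writing $(Da)_1$ and $(Da)_2$ for the components of~$Da$ in $M_1$ and~$M_2$, we obtain
\[ D\bigl(\tau_c(\xi)\,a\bigr)=\tau_c(D\xi)\,a+\tau_1(\xi)\,(Da)_1+\tau_2(\xi)\,(Da)_2 . \]
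Let $c'\ne c$, and choose $\xi$ with $\tau_c(\xi)=0$ and $\tau_{c'}(\xi)=1$. This shows $(Da)_{c'}=0$. So $M_c$ is $D$-invariant, and the equation becomes
\begin{equation} \label{Commute}
D\bigl(\tau_c(\xi)\,a\bigr)+\tau_c(\xi)\,Da=\tau_c(D\xi)\,a .
\end{equation}
Choose $\xi$ with $\tau_c(\xi)=\zeta$. As operators on~$M_c$, we then have $\zeta^{-1}D\zeta=D+\lambda$, where $\lambda$ is multiplication by an element of the field. Conjugating $3k$ times gives $D=D+3k\lambda$. Since $3k$ is odd, $\lambda=0$.

Thus $D$ commutes with~$\zeta$ on~$M_c$. By~\eqref{Field}, it acts there as multiplication by a field element, which must be $0$ or~$1$ because $D^2=D$. The left side of \eqref{Commute} now vanishes for every~$\xi$, so $\tau_c(D\xi)=0$.

\step4{If $g$ is an inverted generator, then $\widetilde g=(v_1,v_2)\in V\oplus V$, and $\beta(v_c,v_c)=0$ for $c\in\{1,2\}$.}
Since $\widetilde g=D\widetilde g$, Step~3 shows that $\tau_1(\widetilde g)=\tau_2(\widetilde g)=0$. So $\widetilde g\in V\oplus V$, and every inverted generator lies in the normal subgroup $P_0=N_0\times N_0\times E$. By Lemma~\ref{Descent}, $P=P_0H$, where $H$ is the subgroup fixed by~$\alpha$, and $\alpha$ restricts to a sign automorphism of~$P_0$. Hence
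\[ p^{-1}\alpha(p)\in\Phi(P_0) \qquad\text{for all $p\in P_0$.} \]

Fix~$c$. By Lemma~\ref{Frattini}, the $c$th array of $p^{-1}\alpha(p)$ is in~$\mathcal Z$. Let $\gamma(p)\in Z$ be its $(1,5)$ entry. We have
\[ (pp')^{-1}\alpha(pp')=(p')^{-1}\bigl(p^{-1}\alpha(p)\bigr)p'\cdot(p')^{-1}\alpha(p'), \]
so (U2) implies that $\gamma\colon P_0\to Z$ is a homomorphism. It therefore vanishes on $\Phi(P_0)$. Furthermore, if $\alpha(p)=p^{-1}$, then (U2) gives $\gamma(p)=\beta(y,y')$, where $y$ and~$y'$ are the entries of the $c$th array of~$p$.

For each $(\epsilon,\delta)\in\FF_2^2$, choose an element of~$H$ whose $c$th array has $(t_1,t_2)=(\epsilon,\delta)$, and whose other array has $t_1=t_2=0$. This is possible because $P=P_0H$. Let $g_{\epsilon,\delta}$ be the conjugate of~$g$ by this element. It is inverted by~$\alpha$.

Let $y$ and~$y'$ be the entries of the $c$th array of~$g$. By~(U3), the corresponding entries of $g_{\epsilon,\delta}$ are $y+\epsilon v_c$ and $y'+\delta v_c$. The entries $y$ and~$y'$ of the other array are unchanged, as is the $E$-coordinate, and the $X$-coordinates change only by elements of~$16M$. So Lemma~\ref{Frattini} shows that the product of the four conjugates is in $\Phi(P_0)$. Therefore
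\[ 0=\sum_{\epsilon,\delta}\gamma(g_{\epsilon,\delta})=\sum_{\epsilon,\delta}\beta(y+\epsilon v_c,\ y'+\delta v_c)=\beta(v_c,v_c). \]

\step5{For some~$c$, the map $D$ is the identity on~$M_c$.}
Since $D\ne0$, there is an inverted generator~$g$ and an index~$c$, such that the $c$th component $(a,u,w)$ of~$\widetilde g$ is nonzero. By Step~4 and Lemma~\ref{Quadratic}, it is a row vector or a column vector, so $a\ne0$.

Suppose $D$ is zero on~$M_c$. For $\lambda\in\{1,\zeta\}$, let $\xi\in L$ be the vector with $\tau_c(\xi)=\lambda$ whose only nonzero coordinates are $t$-coordinates in the $c$th summand. Then $\{\xi,\widetilde g\}=\lambda a\in M_c$, so \eqref{Derivation} gives
\[ 0=D(\lambda a)=\{D\xi,\widetilde g\}+\lambda a . \]
Both $D\xi$ and $\widetilde g$ are in the kernel of~$\tau_c$. So the $c$th component of their bracket is a sum of dot products, and lies in~$\FF_4$. Hence $a$ and~$\zeta a$ are both in~$\FF_4$. This contradicts~\eqref{Field}.

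\step6{The matrix problem has a solution.}
Let $c$ be as in Step~5. Then $M_c$ is contained in the image of~$D$, which is spanned by inverted generators. So, for each $h\in\{1,\dots,k\}$, there is an inverted generator~$g_h$, such that the $c$th component $(a^h,u^h,w^h)$ of~$\widetilde g_h$ has $a^h_h\ne0$. By Step~4 and Lemma~\ref{Quadratic}, this component is a row vector or column vector of index~$h$.

Let $i\in I$ and $j\in J$. Since $D$ fixes $\widetilde g_i$ and~$\widetilde g_j$, equation~\eqref{Derivation} gives $D\{\widetilde g_i,\widetilde g_j\}=0$. However, $D$ preserves both $M_1$ and~$M_2$, and is the identity on~$M_c$. So the $c$th component of $\{\widetilde g_i,\widetilde g_j\}$ is zero. Because $w^i=u^j=0$, this component is the dot product of $u^i$ and~$w^j$. The supports of these two vectors meet in $\{i,j\}$, so
\[ u^i_i\,w^j_i+u^i_j\,w^j_j=0 . \]
We may therefore define
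\[ Y_{ij}=u^i_j/u^i_i=w^j_i/w^j_j\ne0 . \]
Row~$i$ of this matrix is a multiple of $u^i|_J\in R_i$, and column~$j$ is a multiple of $w^j|_I\in R_j$. So it is a solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
Apply Proposition~\ref{ToMatrix} to~$\Gamma$, let $N$ be the group of the resulting matrix problem, and let $G_\Gamma=G(N)$, as in Notation~\ref{GNotation}. The exponent is~$2^{12}$ by~\eqref{512}. By~\eqref{Order},
\[ |G_\Gamma|\le2^{184k+44}=2^{O(\sqrt m)}. \]
The formulas in Section~\ref{GroupSect} compute each product in time polynomial in~$m$, so the whole table takes time $2^{O(\sqrt m)}$.

If $\Gamma$ is $3$-colourable, then Propositions \ref{Yes} and~\ref{NotCCA} show that $G_\Gamma$ is not CCA. If it is not, then Propositions \ref{No} and~\ref{IsCCA} show that $G_\Gamma$ is strongly CCA.
\end{proof}

\section{Algorithms} \label{AlgSect}

We use the theorem of Luks \cite{Luks}: for vertex-coloured graphs of bounded valency, one can decide isomorphism, find an isomorphism when there is one, and find generators of the automorphism group, all in polynomial time.

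\begin{lem} \label{OneGraph}
Let $s_1,\dots,s_\ell$ and $s'_1,\dots,s'_\ell$ be nontrivial elements of a group~$G$ of order~$n$, with $\ell\le n$. In time polynomial in~$n$, one can find:
\begin{enumerate}
\item generators of the group of colour-preserving automorphisms of $\Cay\bigl(G;\{s_1^{\pm1},\dots,s_\ell^{\pm1}\}\bigr)$, and
\item a permutation of~$G$ that maps the edges of colour $\{s_i^{\pm1}\}$ onto the edges of colour $\{(s'_i)^{\pm1}\}$ for every~$i$, if such a permutation exists.
\end{enumerate}
\end{lem}

\begin{proof}
Form a graph on $G\times\{1,\dots,\ell\}$ by joining $(g,i)$ to $(gs_i,i)$, and also to $(g,i+1)$ if $i<\ell$. Give the vertex $(g,i)$ the colour~$i$. The valency is at most~$4$. Form a second graph from the elements~$s'_i$ in the same way. The isomorphisms between the two graphs are the maps $(g,i)\mapsto(\varphi(g),i)$, where $\varphi$ is as in~(2). So Luks's theorem applies.
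\end{proof}

In particular, a single Cayley graph can be tested for non-affine colour-preserving automorphisms in polynomial time. The difficulty lies entirely in the choice of the generating set.

\begin{proof}[\bf Proof of Theorem~\ref{Complexity}]
(\ref{Complexity-upper}) Every generating set of~$G$ contains a generating set of at most $\log_2n$ elements, and a colour-preserving automorphism remains one when colours are deleted. So, to decide whether $G$ is CCA, we run through all generating tuples of length at most $\log_2n$. For each tuple, we test whether the generators provided by Lemma~\ref{OneGraph}(1) are affine. This takes time $n^{O(\log n)}$.

To decide whether $G$ is strongly CCA, we may now assume that it is CCA. Consider each pair of tuples $(s_i)$ and~$(s'_i)$ of the same length $\ell\le\log_2n$, such that the first generates~$G$. The permutations in Lemma~\ref{OneGraph}(2), if there are any, form a coset of the group in Lemma~\ref{OneGraph}(1). Since $G$ is CCA, that group has at most $2^\ell n\le n^2$ elements, so we can list the coset. In this way we obtain a list of $n^{O(\log n)}$ permutations that includes every colour-permuting automorphism of every connected Cayley graph on~$G$.

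Each permutation~$\varphi$ in the list induces a partial injection on the set of all colours: it sends one colour to another if it maps the edges of the first onto the edges of the second. The union of the colours that lie on cycles of this injection is the largest set $S_\varphi$ for which $\varphi$ is a colour-permuting automorphism of $\Cay(G;S_\varphi)$. Then $G$ is strongly CCA if and only if there is no non-affine $\varphi$ in the list for which $S_\varphi$ generates~$G$.

(\ref{Complexity-lower}) By Theorem~\ref{Main}, the group $G_\Gamma$ has either property if and only if $\Gamma$ is not $3$-colourable. Its order~$n$ satisfies $\log n=O(\sqrt m)$. So an algorithm with running time $O(n^{c\log n})$ would decide $3$-colourability in time $2^{Ccm+O(\sqrt m)}$, where $C$ is an absolute constant. For sufficiently small~$c$, this contradicts ETH.

(\ref{Complexity-cert}) A certificate that $G_\Gamma$ has the property is a certificate that $\Gamma$ is not $3$-colourable. Constructing $G_\Gamma$ and verifying the certificate take time $2^{O(\sqrt m)}$.
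\end{proof}

\end{document}
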